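# Exact diffusion law for the action in the Riemann-Liouville fractional standard map and its dependence on the fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For strong kicks, $K\gg1$, the average squared action of the Riemann-Liouville fractional standard map (RL-fSM) has been estimated as $I_0^2+K^2n/2$, independently of the fractional order $\alpha$. We prove two results, valid for all $\alpha\in(1,2)$ outside a countable set. First, after averaging over the initial action $I_0$, the phases are exactly independent and uniform. The mean squared increment therefore equals $K^2n/2$ for every $K>0$ and every time $n$. Second, at fixed $K>2$ and a typical large $I_0$, the action is asymptotically Gaussian with variance $(1-\rho)K^2n/2$, around a center that fluctuates with variance $\rho K^2n/2$. Here $\rho(K,\alpha)$ is the extinction probability of an explicit integer-valued process. It is smaller than every power of $1/K$, yet it depends on $\alpha$ at every $K>2$.

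## I. Preliminaries

If the second derivative in the equation of the kicked rotor is replaced by a Riemann-Liouville derivative of order $\alpha\in(1,2]$, the motion from kick to kick is given by the RL-fSM [1,2]:

$$
I_{n+1}=I_n-K\sin\theta_n,\qquad
\theta_{n+1}=\frac1{\Gamma(\alpha)}\sum_{i=0}^{n}I_{i+1}V(n-i+1)\pmod{2\pi},\tag{1}
$$

where $V(m)=m^{\alpha-1}-(m-1)^{\alpha-1}$. The case $\alpha=2$ is Chirikov's standard map (CSM) [3]. For $\alpha<2$ the whole past enters each step, and chaotic orbits coexist with several kinds of attractors [2].

Méndez-Bermúdez, Aguilar-Sánchez, Sigarreta and Leonel [4] studied the average $\langle\cdot\rangle$ over a uniform initial phase $\theta_0$ at fixed $I_0$. Assuming that $\theta_n$ is uniform and uncorrelated with $I_n$, they obtained

$$
\langle I_n^2\rangle=I_0^2+\tfrac12K^2n\qquad(K\gg1).\tag{2}
$$

Their numerical data agree with Eq. (2), and they concluded that $\alpha$ plays no role in this regime. Later numerical and heuristic work treated the Caputo and dissipative maps [5].

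For the CSM, the random phase assumption is known to need Bessel function corrections [6]. Blumenthal, De Simoi and Zhang [7] proved the corresponding central limit theorem for $K\to\infty$ and $n=o(K^{1/4})$. We know of no published proof of Eq. (2) for $\alpha<2$.

Here we keep $K$ fixed and use the initial action as the large parameter. We determine in which sense Eq. (2) is exact, and we find the correction that carries the dependence on $\alpha$.

## II. Main results

Let $\beta=\alpha-1$ and $\kappa=K/\Gamma(\alpha)$, so that $\kappa\ge K$. We call $\alpha$ *nonresonant* if $1^\beta,2^\beta,3^\beta,\dots$ are linearly independent over $\mathbb Q$. A nontrivial integer combination of these numbers is a nonzero entire function of $\beta$. Hence all but countably many $\alpha$ are nonresonant.

The mean over the initial action is

$$
\overline f=\lim_{L\to\infty}\frac1L\int_a^{a+L}f(I_0)\,dI_0 .
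$$

For the functions below the limit exists, uniformly in $a$. For the CSM, $\overline{\langle\cdot\rangle}$ is the usual uniform ensemble on the torus.

The corrections to Eq. (2) are governed by a sequence of random integers $\eta_1,\eta_2,\dots$, which we call the *dual chain*:

$$
Y_k=k^\beta+\sum_{i=1}^{k-1}(k-i)^\beta\eta_i,\qquad
\mathbf P(\eta_k=m\mid\eta_1,\dots,\eta_{k-1})=J_m(\kappa Y_k)^2 .\tag{3}
$$

Here $J_m$ is the Bessel function, and $\sum_{m\in\mathbb Z}J_m^2=1$. Define

$$
\rho_n=\mathbf P(\eta_n=0),\qquad \rho=\rho(K,\alpha)=\mathbf P(\text{only finitely many }\eta_k\text{ are nonzero}).
$$

**Theorem 1 (exact law).** *Let $\alpha$ be nonresonant and $K>0$. Under $\overline{\langle\cdot\rangle}$ the phases $\theta_0,\theta_1,\dots$ are independent and uniform. For every $n\ge1$,*

$$
\overline{\langle e^{it(I_n-I_0)}\rangle}=J_0(Kt)^n,\qquad
\overline{\langle(I_n-I_0)^2\rangle}=\tfrac12K^2n,\tag{4}
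$$

$$
\overline{(\langle I_n\rangle-I_0)^2}=\tfrac12K^2\sum_{j=1}^{n-1}\rho_j .\tag{5}
$$

*Conversely, if the phases are independent and uniform, then $\alpha$ is nonresonant.*

Now fix $I_0$, so that only $\theta_0$ is random, as in Ref. [4]. Let $W_n=(I_n-I_0)/(K\sqrt{n/2})$ have mean $\mu_n(I_0)$ and variance $v_n(I_0)$. Then

$$
\langle I_n^2\rangle=\Big(I_0+\mu_nK\sqrt{n/2}\Big)^2+\tfrac12v_nK^2n,\tag{6}
$$

and Eq. (2) corresponds to $\mu_n=0$, $v_n=1$.

**Theorem 2 (typical initial action).** *Let $\alpha$ be nonresonant and $K>2\Gamma(\alpha)$; any $K>2$ will do. Then $\rho_n\to\rho<1$, and as $n\to\infty$:*

*(a) $\overline{f(\mu_n)}\to\mathbb E f(\sqrt\rho\,Z)$ for every bounded Lipschitz $f$, where $Z$ is standard normal;*

*(b) $\overline{(v_n-1+\rho)^2}\to0$;*

*(c) $\overline{\Delta_n}\to0$, where $\Delta_n(I_0)$ is the Kolmogorov distance between the law of $W_n-\mu_n$ and $N(0,1-\rho)$.*

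*For Lebesgue-almost every $\alpha$, the bar may be replaced by the average over any interval of length at least $e^{n^4}$.*

**Theorem 3 (size of the correction).**

*(a) There is an absolute constant $C$ such that $\rho_n\le CK^{-1/3}$ for all $n$, $K$ and $\alpha$.*

*(b) For fixed $\alpha\in(1,2)$ and every $A$, $\rho=O(K^{-A})$ as $K\to\infty$.*

*(c) For fixed $\alpha\in(1,2)$, $\rho>0$ for all $K$ outside a discrete set.*

*(d) For fixed $K>2$, $\rho>0$ for all but countably many $\alpha\in(1,2)$, and $\rho\to0$ as $\alpha\to2$. In particular, $\rho$ is not constant on the nonresonant orders.*

## III. Analytical derivation

Several tools below are borrowed. Bessel path expansions go back to Ref. [6], and squared Bessel weights occur for the random-phase sine flow [8]. Two-replica arguments and random centering are standard for random dynamical systems [9].

### A. Independent phases

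Write $s_j=\sin\theta_j$. Inserting $I_i=I_0-K\sum_{j<i}s_j$ into map (1) and telescoping gives, for $n\ge1$,

$$
\theta_n=\phi_n-\kappa\sum_{j=0}^{n-1}(n-j)^\beta s_j,\qquad \phi_n=\frac{I_0n^\beta}{\Gamma(\alpha)}\pmod{2\pi}.\tag{7}
$$

Thus $\theta_1,\dots,\theta_n$ are smooth functions of $\theta_0$ and of the point $(\phi_1,\dots,\phi_n)$ of a torus.

Let $\alpha$ be nonresonant. By the Kronecker-Weyl theorem, the mean over $I_0$ of a continuous function of this point equals its integral over the torus. We may therefore compute with independent uniform $\phi_j$, and we denote that expectation by $\mathbb E$.

We also introduce *replicas*: solutions of Eq. (7) with the same $\phi_j$ and independent uniform initial phases. For observables $f_1,\dots,f_p$,

$$
\overline{\langle f_1\rangle\cdots\langle f_p\rangle}=\mathbb E\big[f_1^{(1)}\cdots f_p^{(p)}\big],\tag{8}
$$

where the superscript labels the replica.

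Let $\mathcal F_n$ be generated by the initial phases and $\phi_1,\dots,\phi_n$. By Eq. (7), $\theta_n-\phi_n$ is $\mathcal F_{n-1}$-measurable. So $\theta_n$ is uniform and independent of $\mathcal F_{n-1}$, which proves the independence and Eq. (4).

Conversely, if the $\theta_j$ are independent and uniform, solving Eq. (7) for $\phi_n$ shows in the same way that the $\phi_j$ are too. This excludes every nontrivial integer relation among the $j^\beta$.

### B. Two replicas and the dual chain

For two replicas put $u_j=s_j-s_j'$ and $\delta_n=\theta_n-\theta_n'$. For $n\ge1$,

$$
\delta_n=-\kappa\sum_{k=1}^nk^\beta u_{n-k},\qquad
\mathbb E[s_ns_n'\mid\mathcal F_{n-1}]=\tfrac12\cos\delta_n .\tag{9}
$$

Given a real sequence $h=(h_k)_{k\ge1}$, consider chain (3) with the term $k^\beta$ replaced by $h_k$. Let $F_n(h)$ be the probability that $\eta_n=0$ in this chain. The original chain has $h^0_k=k^\beta$, and $F_n(-h)=F_n(h)$ by symmetry.

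**Lemma 1.** $\ \mathbb E\exp\big(-i\kappa\sum_{k=1}^nh_ku_{n-k}\big)=F_n(h)$.

*Proof.* For $n=1$ both sides equal $J_0(\kappa h_1)^2$. Let $n\ge2$. Given $\mathcal F_{n-2}$, the angle $\delta_{n-1}$ is known and $\theta_{n-1}$ is uniform. The expansion $e^{iz\sin x}=\sum_m J_m(z)e^{imx}$ then gives

$$
\mathbb E[e^{-i\kappa h_1u_{n-1}}\mid\mathcal F_{n-2}]=\sum_mJ_m(\kappa h_1)^2e^{im\delta_{n-1}} .
$$

Insert Eq. (9) for $\delta_{n-1}$. We find that the left side of the lemma obeys

$$
F_n(h)=\sum_mJ_m(\kappa h_1)^2\,F_{n-1}\big((h_{k+1}+mk^\beta)_{k\ge1}\big).
$$

The right side obeys the same recursion, by conditioning on $\eta_1$. ∎

In particular, $\mathbb E\cos\delta_n=\rho_n$. The $s_j$ and $s'_j$ are martingale differences and $\mathbb E s_0s_0'=0$. Hence Eqs. (8) and (9) give Eq. (5), and Theorem 1 is proved.

### C. Extinction or escape

For $0<\gamma<1/2$ let $w(y)=\min(1,|y|^{-\gamma})$. For $z>0$ let $\eta$ have the law $J_m(z)^2$, and set

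$$
\Phi(z)=z^\gamma\sup_{x\in\mathbb R}\mathbf E\,w(x+\eta).
$$

**Lemma 2.** *$\Phi$ is bounded, and $\limsup_{z\to\infty}\Phi(z)\le c_\gamma$, where $c_\gamma^{1/\gamma}\to2$ as $\gamma\to0$.*

*Proof.* The characteristic function of $\eta$ is $\chi(t)=J_0(2z\sin(t/2))$, and $|J_0(x)|\le|x|^{-1/2}$. Esseen's concentration inequality [10] gives, for $r\ge1$,

$$
\sup_x\mathbf P(|x+\eta|\le r)\le Cr\int_{-1/r}^{1/r}|\chi(t)|\,dt\le C'\sqrt{r/z}.
$$

Therefore $\mathbf P(z^\gamma w(x+\eta)>t)\le C't^{-1/(2\gamma)}$ for all $t>0$; the left side vanishes when $t\ge z^\gamma$. This tail is integrable, so $\Phi$ is bounded.

As $z\to\infty$, $\chi(t/z)\to J_0(t)$. Hence $\eta/z$ converges in law to $\cos U$, with $U$ uniform. For fixed $T$, the functions $\min(T,|y+\cdot|^{-\gamma})$ are bounded and Lipschitz uniformly in $y$. Together with the tail bound, this yields

$$
\limsup_{z\to\infty}\Phi(z)\le\sup_y\mathbf E|y+\cos U|^{-\gamma}.
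$$

By monotonicity it suffices to take $y=-\cos v$. Then $|y+\cos U|=2|\sin\frac{U+v}2\sin\frac{U-v}2|$, and the Cauchy-Schwarz inequality gives the bound

$$
c_\gamma=2^{-\gamma}\,\mathbf E|\sin(U/2)|^{-2\gamma}.
$$

Finally, $\mathbf E\log|\sin(U/2)|=-\log2$ implies $c_\gamma^{1/\gamma}\to2$. ∎

This constant $2$ is the one familiar from Herman's bound on Lyapunov exponents [11].

Assume now that $\kappa>2$ and $0<\beta\le1$. Let $\mathcal G_k$ be generated by $\eta_1,\dots,\eta_{k-1}$, so that $Y_k$ and $Y_{k+1}-\eta_k$ are $\mathcal G_k$-measurable. By Lemma 2 there are $\gamma$, $\lambda<1$ and $R\ge1$ such that

$$
\mathbf E[w(Y_{k+1})\mid\mathcal G_k]\le\lambda w(Y_k)\quad\text{when }|Y_k|\ge R.\tag{10}
$$

The same constants serve for all $h$, all $\beta$ and all larger $\kappa$.

Let $\tau$ be the first time $t\ge k$ with $|Y_t|<R$. By Eq. (10), $\lambda^{-t}w(Y_t)$ stopped at $\tau$ is a nonnegative supermartingale. It follows that

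$$
\mathbf P(|Y_t|\to\infty\mid\mathcal G_k)\ge1-R^\gamma w(Y_k).\tag{11}
$$

Next let

$$
T_k=\Big[\sum_{t\ge k}\Big(h_t+\sum_{i<k}(t-i)^\beta\eta_i\Big)^2\Big]^{1/2}\in[0,\infty].
$$

This is the $\ell^2$ norm of the future of $Y$ if no further jump occurs. For every $h$ and $n\ge k$,

$$
1-\tfrac12\kappa^2T_k^2\le\mathbf P(\eta_n=0\mid\mathcal G_k)\le R^\gamma w(Y_k).\tag{12}
$$

The lower bound is a union bound over the first further jump, using $1-J_0(z)^2\le z^2/2$. The upper bound follows from $J_0(\kappa Y_n)^2\le R^\gamma w(Y_{n\wedge\tau})$.

**Lemma 3.** *For $h=h^0$, almost surely one of two alternatives occurs:*

- *escape: $|Y_k|\to\infty$;*
- *extinction: $\eta_k=0$ for all large $k$, and $\sum_k Y_k^2<\infty$.*

*Extinction has probability $\rho<1$. Moreover, $F_n(h^0+r)\to\rho$ when $n\to\infty$ and $\|r\|_{\ell^2}\to0$ jointly.*

*Proof.* The conditional law of $\eta_k$ is symmetric, so for $b>0$

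$$
\mathbf P(|Y_{k+1}|\ge b\mid\mathcal G_k)\ge\tfrac12\mathbf P(|\eta_k|\ge b\mid\mathcal G_k).\tag{13}
$$

The function $\sum_{|m|\ge2R}J_m(z)^2$ is continuous and positive for $z\ge2$, and it tends to $1$ as $z\to\infty$. By Eqs. (11) and (13), escape therefore has conditional probability at least some $c>0$ whenever $|Y_k|\ge1$. By Lévy's zero-one law, a path that does not escape has $|Y_k|\ge1$ only finitely often.

On such a path, the conditional Borel-Cantelli lemma and Eq. (13) with $b=1$ give

$$
\sum_k\big(1-J_0(\kappa Y_k)^2\big)<\infty .
$$

This implies both properties of extinction. On an escaping path the same sum diverges, so infinitely many $\eta_k$ are nonzero. Thus extinction has probability $\rho$, and $Y_1=1$ gives $\rho\le1-c$.

For the last claim, note that $T_k\to0$ on extinction and $w(Y_k)\to0$ on escape. Given small $\varepsilon>0$, choose a large $k$ and two disjoint finite sets of words $(\eta_1,\dots,\eta_{k-1})$:

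- the first has probability at least $\rho-\varepsilon$, and $\kappa^2T_k^2<\varepsilon$ on it;
- the second has probability at least $1-\rho-\varepsilon$, and $R^\gamma w(Y_k)<\varepsilon$ on it.

For each of these words, its probability and $Y_k$ depend continuously on $r\in\ell^2$, and $T_k$ changes by at most $\|r\|_{\ell^2}$. So Eq. (12) gives $|F_n(h^0+r)-\rho|\le3\varepsilon$ for all $n\ge k$ and all small $r$. ∎

### D. Proof of Theorem 2

Lemma 3 gives $\rho_n\to\rho<1$. We first prove

$$
\frac1n\sum_{j<n}\cos\delta_j\to\rho\quad\text{in }L^2(\mathbb E).\tag{14}
$$

By Lemma 1, $\mathbb E e^{i(\delta_{n+g}\pm\delta_n)}=F_{n+g}(h)$ with $h_k=k^\beta\pm(k-g)_+^\beta$. The first $g$ steps of this chain are those of the original chain. Conditioning on them gives

$$
\mathbb E e^{i(\delta_{n+g}\pm\delta_n)}=\mathbf E F_n(\pm h^0+r),\qquad
r_k=(g+k)^\beta+\sum_{i=1}^g(g+k-i)^\beta\eta_i .
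$$

Here $r_1=Y_{g+1}$ and $\|r\|_{\ell^2}=T_{g+1}$, both computed in the original chain.

Let $n,g\to\infty$. On extinction the integrand tends to $\rho$, by Lemma 3. On escape it is at most $R^\gamma w(Y_{g+1}\pm1)\to0$, by Eq. (12). Hence $\mathbb E[\cos\delta_{n+g}\cos\delta_n]\to\rho^2$. Together with $\mathbb E\cos\delta_n\to\rho$, this proves Eq. (14).

Now take $p$ replicas. Their sums $\sum_{j<n}s_j^{(a)}$ form a vector martingale with bounded increments. By Eqs. (9) and (14), its conditional covariance divided by $n/2$ converges in probability to the matrix with diagonal entries $1$ and all other entries $\rho$. The martingale central limit theorem [12] gives

$$
\big(W_n^{(a)}\big)_{a\le p}\Rightarrow\big(\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_a\big)_{a\le p},\tag{15}
$$

with $Z,Z_1,\dots,Z_p$ independent standard normals. All joint moments converge as well, by Azuma's inequality.

By Eq. (8), $\overline{\mu_n^p}\to\rho^{p/2}\mathbb EZ^p$ for every $p$. This proves (a).

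Let $m_p$ be the $p$th moment of $N(0,1-\rho)$. By Eq. (8),

$$
\overline{\big(\langle(W_n-\mu_n)^p\rangle-m_p\big)^2}
$$

is a fixed linear combination of joint moments of finitely many replicas. Its limit is the same expression for the right side of Eq. (15), where $\langle\cdot\rangle$ becomes conditioning on $Z$. That expression is zero. The case $p=2$ is (b).

Every subsequence thus has a further subsequence along which all central moments converge almost surely in $(\phi_j)$. Along it, $\Delta_n\to0$ by the method of moments. Since $\Delta_n$ is bounded and continuous in $(\phi_1,\dots,\phi_n)$, (c) follows.

*Finite intervals.* We use the Turán-Nazarov inequality [13]. For $q(t)=\sum_{j=1}^nc_je^{\lambda_jt}$ with real $\lambda_j$, and a measurable subset $E$ of an interval $B$, it states that

$$
\sup_B|q|\le e^{|B|\max_j|\lambda_j|}\,(C|B|/|E|)^{n-1}\sup_E|q| .
$$

Apply it to $q(t)=\sum_{j\le n}k_jj^t$ on $B=[0,n]$, where $k\ne0$ is an integer vector. The integers $q(0),\dots,q(n-1)$ are not all zero, by the Vandermonde determinant, so $\sup_B|q|\ge1$. Consequently the set of $\beta\in[0,1]$ with $|q(\beta)|\le e^{-3n^{7/2}}$ has measure at most $Cn^3e^{-3n^{5/2}}$.

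Let $M=\lfloor e^{n^{3/2}}\rfloor$. At most $3^ne^{n^{5/2}}$ vectors satisfy $\max_j|k_j|\le M$. By the Borel-Cantelli lemma, for almost every $\beta$ and all large $n$, each nonzero one has $|q(\beta)|>e^{-3n^{7/2}}$.

By induction in Eq. (7), the functions averaged in (a)–(c) have sup norm and Lipschitz constant at most $C^n$ on the torus. Approximate them by Fejér sums of degree $M$ in each variable, and integrate each Fourier mode over an interval of length $L$ in $I_0$. The interval average then differs from the torus integral by at most

$$
C^n\big(M^{-1/2}+e^{4n^{7/2}}/L\big),
$$

with a larger $C$. This tends to zero if $L\ge e^{n^4}$. ∎

### E. Proof of Theorem 3

*Part (a).* Take $\gamma=1/3$, $C_0=\sup\Phi$ and $\Lambda=\kappa^{1/6}/C_0$. We may assume that $\kappa\ge1$ and $\Lambda\ge1$. If $|Y_k|>\kappa^{-1/2}$, Lemma 2 gives

$$
\mathbf E[w(Y_{k+1})\mid\mathcal G_k]\le C_0(\kappa|Y_k|)^{-1/3}\le\Lambda^{-1}w(Y_k).\tag{16}
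$$

Otherwise $w(Y_k)=1$. So $w(Y_k)$ is a supermartingale, and for $n\ge2$

$$
\rho_n\le\mathbf Ew(Y_n)\le\mathbf Ew(Y_2)\le C_0\kappa^{-1/3}.
$$

Also $\rho_1=J_0(\kappa)^2\le1/\kappa$. This proves (a).

*Part (b).* We show that an extinct path must take many steps of the kind in Eq. (16). This requires two lemmas.

**Lemma 4.** *Let $\nu$ be a finite positive measure on $[0,1]$ with infinite support. Let $Q$ be a real polynomial with at most $N$ monomials, such that $|\int x^iQ\,d\nu|\le1$ for all $i\ge1$. Then $|Q(0)|+|\int Q\,d\nu|\le C(N,\nu)$.*

*Proof.* All constants depend only on $N$ and $\nu$. Fix $c>0$ and $2N$ intervals in $(c,1)$ of positive measure, more than $2c$ apart.

By Descartes' rule, $Q$ changes sign in $(0,1)$ at no more than $N-1$ points $r_l$. With $P=x\prod_l(x-r_l)$, the product $QP$ has one sign, so $\int|QP|\,d\nu\le2^N$. At least $N$ of the intervals are at distance at least $c$ from all the $r_l$, and $|P|\ge c^N$ on them. They therefore contain points $x_1,\dots,x_N$, one each, with $|Q(x_i)|\le C$.

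Choose $N$ distinct exponents that include those of $Q$, and let $S$ be the associated Schur polynomial. Cramer's rule gives

$$
Q(x)=\sum_{i}Q(x_i)\,\frac{S(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_N)}{S(x_1,\dots,x_N)}\prod_{l\ne i}\frac{x-x_l}{x_i-x_l}.
$$

The coefficients of $S$ are nonnegative, so the ratios of Schur polynomials lie in $[0,1]$ for $0\le x\le c$. Hence $|Q|\le C$ on $[0,c]$, which bounds $Q(0)$.

Now let $\tilde P=\prod_{r_l>c}(1-x/r_l)$. Its coefficients are bounded, and $Q\tilde P$ has one sign on $(c,1]$. Therefore

$$
\Big|\int_{(c,1]}Q\tilde P\,d\nu\Big|\le\frac1c\Big|\int_{(c,1]}xQ\tilde P\,d\nu\Big|\le C,
$$

by the hypothesis and the bound on $[0,c]$. So $\int Q\tilde P\,d\nu$ is bounded. Since $\tilde P(0)=1$, the hypothesis also bounds $\int Q(\tilde P-1)\,d\nu$. ∎

**Lemma 5.** *For $0<\beta<1$ and every $N$ there is $\varepsilon>0$ with the following property. Every path of chain (3) with finitely many nonzero $\eta_k$ has more than $N$ indices with $|Y_k|>\varepsilon$.*

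*Proof.* Put $\eta_0=1$, and $Y_k=0$ for $k\le0$. Inverting the convolution in Eq. (3) gives $\eta_k=\sum_{j\ge0}b_jY_{k+1-j}$, where

$$
\sum_jb_jz^j=\frac{1-z}{G(z)},\qquad G(z)=\sum_{j\ge0}\big((j+1)^\beta-j^\beta\big)z^j .
$$

The identity

$$
(j+1)^\beta-j^\beta=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty e^{-jt}(1-e^{-t})\,t^{-1-\beta}dt
$$

shows that $G(z)=\int d\sigma(x)/(1-zx)$, for a probability measure $\sigma$ on $[0,1]$ with infinite support. The Nevanlinna representation of the reciprocal of a Stieltjes transform [14] then reads

$$
\frac1{G(z)}=1-z\int x\,d\sigma-z^2\int_{[0,1]}\frac{d\tilde\sigma(x)}{1-zx}.
$$

The measure $\tilde\sigma$ is finite and positive. It has infinite support because $G$ is not rational. With $d\nu=(1-x)\,d\tilde\sigma$ we obtain $b_j=\int x^{j-3}d\nu$ for $j\ge3$, and $\sum_j|b_j|<\infty$.

Suppose that $\varepsilon<1$ and that $\mathcal L=\{j:|Y_j|>\varepsilon\}$ has at most $N$ elements. This set contains $j=1$. Let $j_*=\max\mathcal L$ and $Q(x)=\sum_{j\in\mathcal L}Y_jx^{j_*-j}$. Then

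$$
\eta_k=\int x^{k-j_*-2}Q\,d\nu+O(\varepsilon)\qquad(k\ge j_*+2).
$$

Let $k_*$ be the last index with $\eta_{k_*}\ne0$. There are two cases, with a constant $C=C(N,\beta)\ge1$.

- If $k_*>j_*+2$, Lemma 4 applied to $x^{k_*-j_*-2}Q$ gives $1\le|\eta_{k_*}|\le C\varepsilon$.
- If $k_*\le j_*+2$, Lemma 4 applied to $Q$ gives $|Y_{j_*}|=|Q(0)|\le C\varepsilon$.

When $C\varepsilon<1$ only the second case is possible, so replacing $\varepsilon$ by $C\varepsilon$ removes an element from $\mathcal L$. If $C^N\varepsilon<1$, repeating this empties $\mathcal L$ while the threshold is still below $Y_1=1$. That is a contradiction. ∎

Let $N_k$ count the indices $1\le j<k$ with $|Y_j|>\kappa^{-1/2}$. By Eq. (16), $\Lambda^{N_k}w(Y_k)$ is a supermartingale starting from $1$. On extinction $w(Y_k)\to1$. By Lemma 5, also $\lim_kN_k>N$ on extinction, once $\kappa^{-1/2}\le\varepsilon$. Fatou's lemma gives

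$$
\rho\le\Lambda^{-N}=C_0^N\kappa^{-N/6}.
$$

Since $N$ is arbitrary, (b) follows.

*Part (c).* The single path $\eta=(-2,1,0,0,\dots)$ gives

$$
\rho\ge J_2(\kappa)^2\,J_1\big(\kappa(2-2^\beta)\big)^2\prod_{k\ge3}J_0\big(\kappa[k^\beta-2(k-1)^\beta+(k-2)^\beta]\big)^2.\tag{17}
$$

The bracket is $O(k^{\beta-2})$, hence square summable, so the product is positive unless one factor vanishes. For fixed $\beta<1$ and bounded $K$, only finitely many factors can vanish, each at isolated values of $K$. This proves (c).

*Part (d).* For fixed $K$, each factor in Eq. (17) is an analytic function of $\alpha$ that is not identically zero. So $\rho>0$ outside a countable set.

Since $\kappa\ge K>2$, we can choose $\gamma$ and $R$ in Eq. (10) independently of $\alpha$. By Eq. (12), for every $k$,

$$
\rho\le\mathbf E\min\big(1,R^\gamma w(Y_k)\big).\tag{18}
$$

The right side is continuous in $\alpha\in(1,2]$, because the probability of each word is continuous and these probabilities sum to one.

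At $\alpha=2$ the $Y_k$ are integers, and $Y_{k+1}-2Y_k+Y_{k-1}=\eta_k$. Extinction would force $Y_k=0$ for all large $k$. But $Y_k=0$ implies $\eta_k=0$, so the zeros would propagate backward to $Y_1=1$. Hence escape is certain at $\alpha=2$, and there the right side of Eq. (18) tends to zero as $k\to\infty$. Letting first $\alpha\to2$ and then $k\to\infty$ proves (d). ∎

## IV. Discussion and conclusions

Theorem 1 turns the estimate of Ref. [4] into an identity for the increment $I_n-I_0$, and it gives the full distribution. It needs no lower bound on $K$ and no upper bound on $n$. The cumulative average used in Ref. [4] becomes exactly $K^2n/4$. The same statement is false for the CSM, where invariant circles confine the action at small $K$.

At a typical fixed initial action, Theorem 2 replaces Eq. (2) by Eq. (6) with

$$
\mu_n\Rightarrow\sqrt{\rho(K,\alpha)}\,Z,\qquad v_n\to1-\rho(K,\alpha).
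$$

The assumption $\langle\sin\theta_n\rangle=0$ therefore fails whenever $\rho>0$. Indeed, $\overline{\langle\sin\theta_n\rangle^2}=\rho_n/2\to\rho/2$. By Theorem 3, the independence of $\alpha$ reported in Ref. [4] holds for the variance growth rate $K^2(1-\rho)/2$ to all orders in $1/K$. It is not exact at any $K>2$.

The results have two limitations.

First, they concern typical large initial actions. Either the mean over $I_0$ is taken before $n\to\infty$, or the interval of initial actions has length at least $e^{n^4}$. We make no claim for a prescribed $I_0$, in particular for $I_0\ll K$ or at the crossover time $n\sim I_0^2/K^2$.

Second, rational orders are resonant. If $\beta=p/q$ in lowest terms, the numbers $j^\beta$ with $j<2^q$ are still linearly independent over $\mathbb Q$ [15]. So Eqs. (4) and (5) hold for $n\le2^q$, which is $n\le1024$ for the values $\alpha=1.1$ and $1.9$ of Ref. [4]. Beyond that time they can fail. For $\alpha=3/2$, Eq. (7) gives $\theta_4=2\theta_1-\kappa(\sqrt3s_1+\sqrt2s_2+s_3)$, with $\theta_0,\dots,\theta_3$ independent and uniform. Expanding in $\kappa$,

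$$
\overline{\langle(I_5-I_0)^2\rangle}=K^2\Big[\tfrac52+\tfrac{\sqrt3}2\kappa+O(\kappa^2)\Big].
$$

Finally, the proof of independence in Sec. III A applies unchanged to any continuous periodic kick. We leave open the long-time law at resonant orders, and whether Theorem 2 extends to $K\le2\Gamma(\alpha)$.
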